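\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\Wm}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\Ub}{U_{\rm b}}
\newcommand{\Ab}{\mathcal A_{\rm b}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newenvironment{result}{\par\smallskip\itshape}{\par\smallskip}

\title{Stable migrating vegetation bands with an\\energy-mismatch variational closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear dynamics of Topaz's energy-mismatch model of vegetation and water, whose existing analysis is linear and confined to uniform states.
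We extend the splitting into fixed-water and water-feedback terms to arbitrary profiles and obtain an exact formula for their drift.
When the biomass reward, water feedback, and kernel asymmetry are small, we prove that the linear instability saturates in stable traveling bands.
An amplitude-dependent dispersion relation gives their amplitude and speed, and a band can travel opposite to the linear mode that produces it.
In the same regime, we construct positive bands of order-one amplitude, stable on periodic intervals, for the fourth-order model and for narrow kernels.
For the fourth-order model with symmetric interaction and weak uptake and flow retardation, the bands that drift uphill at leading order are spectrally stable on an unbounded slope, while those that drift downhill are unstable.
At the parameters of Topaz's example, bands traveling in both directions exist, but we do not determine their stability.
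A water-limited version of the full-kernel closure retains the stable bands, has global nonnegative solutions, and gives extinction at low rainfall.
\end{abstract}

\section{Introduction}\label{sec:intro}

On gentle dryland slopes, plants often grow in regularly spaced bands that follow the contours~\cite{Deblauwe2008}.
At some sites the bands creep uphill, and at others no movement has been detected~\cite{Deblauwe2012}.
These patterns are far from uniform, so their spacing and speed are properties of nonlinear states.

Klausmeier~\cite{Klausmeier1999} obtains migrating bands from water uptake and downhill flow, while Lefever and Lejeune~\cite{Lefever1997} obtain them from asymmetric plant interactions.
Models of Klausmeier's type have a developed nonlinear theory.
Van der Stelt and colleagues~\cite{Stelt2013} study periodic patterns from their onset, and Bastiaansen and colleagues~\cite{Bastiaansen2019} construct traveling stripes of large amplitude.

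Topaz~\cite{Topaz2026} recently proposed a different growth law, in which vegetation climbs the gradient of a biomass reward minus a squared canopy energy mismatch.
His main result divides the linear growth rate about a uniform state into a real fixed-water term and a water-feedback term, so that only water can make linear modes travel.
He leaves open whether the model sustains nonlinear patterns, and at what wavelength and speed.
He also shows that the growth law can make biomass negative and can create it without rain.
We know of no subsequent nonlinear analysis.
Here, we ask what becomes of the splitting at finite amplitude and which bands the model supports.

We first show that multiplying growth by water uptake and adding mortality removes both defects from the full-kernel model.
For either growth law, the splitting holds about every positive profile and has a nonlinear counterpart, the drift formula~\eqref{eq:drift}.
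Traveling bands bifurcate from neutral wavenumbers, including in Topaz's example.
None of these results restricts the strength of the feedback.

Our main results concern small reward and weak feedback.
The dispersion relation then extends to the amplitude-dependent form~\eqref{eq:nonlinear_dispersion}, which determines the band selected by each unstable mode.
Bands of order-one amplitude exist over an explicit interval of wavelengths and have the speed~\eqref{eq:speed}.
Their long-wave spectrum~\eqref{eq:sideband} contains an integral that also appears in the speed, and this links stability on a long slope to uphill migration.

\section{Model formulation}\label{sec:model}

We use the dimensionless variables of~\cite{Topaz2026}.
Biomass $U(X,T)$ and water $W(X,T)$ are defined on a periodic interval $\Omega$ of length $L$.
The coordinate $X$ increases downhill, so a negative speed is uphill.
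We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, a dagger for the adjoint, and $C$ for constants that may change from line to line.

\subsection{Energy mismatch and spatial interaction}

The mismatch is
\begin{equation}\label{eq:G}
 G=g(U,W)+\I U,\qquad g(U,W)=-\Gamma+U-\tfrac12U^2-UW,\qquad \Gamma>0.
\end{equation}
The interaction operator is either the full kernel or its truncation,
\begin{equation}\label{eq:I}
 \I U=\int_\R\K(S)\bigl[U(X+S)-U(X)\bigr]\dd S
 \qquad\text{or}\qquad
 \I U=aU_X+bU_{XX},\quad b>0.
\end{equation}
Here, $\K$ is a real Schwartz function that includes the interaction amplitude, and $N=\int_\R\K\dd S$.
It need not be even or positive.
The derivative of $G$ with respect to $U$ at fixed $W$ is the operator
\begin{equation}\label{eq:A}
 \A=1-U-W+\I.
\end{equation}

\subsection{Water balance}\label{subsec:water}

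Water satisfies
\begin{equation}\label{eq:water}
 0=\rho-(1+\beta U)W-J_X,\qquad
 J=\nu(1-\chi U)W-\D W_X-\Delta WU_X,
\end{equation}
with $\D>0$ and $\rho,\beta,\nu,\chi,\Delta\geq0$.
The parameters $\rho$, $\beta$, $\nu$, and $\chi$ measure rainfall, uptake, downhill flow, and its retardation by plants.
Appendix~\ref{app:water} shows that each continuous $U\geq0$ determines a unique solution $W=\Wm[U]$, which is positive when $\rho>0$ and obeys
\begin{equation}\label{eq:water_bounds}
 \int_\Omega W\dd X\leq\rho L,\qquad 0\leq W\leq C\rho.
\end{equation}
The constant is independent of $\rho$ and uniform over bounded sets of $U$.
Near each such $U$, the map $\Wm$ is smooth in $U$ and the parameters, both on $C(\Omega)$ and on $H^j(\Omega)$ for $j\geq1$.

\section{Variational closures}\label{sec:closures}

\subsection{Two growth laws}

The original closure of~\cite{Topaz2026}, with either interaction in~\eqref{eq:I}, is
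\begin{equation}\label{eq:original}
 U_T=\mu-\A^\dagger G,\qquad W=\Wm[U],
\end{equation}
where $\mu>0$ is the biomass reward.
For the full kernel, we also introduce the water-limited closure
\begin{equation}\label{eq:limited}
 U_T=UW\bigl(\mu-\A^\dagger G\bigr)-dU,\qquad W=\Wm[U],\qquad d>0.
\end{equation}
Growth is now proportional to uptake, and plants die at rate $d$.
Where $U$ and $W$ are positive, both laws take the form
\begin{equation}\label{eq:unified}
 U_T=mF,\qquad F=r(W)-\A^\dagger G,\qquad
 (m,r)=(1,\mu)\ \text{ or }\ (UW,\,\mu-d/W).
\end{equation}
The function $F$ is the derivative at fixed $W$ of the score $\int_\Omega\bigl(r(W)U-G^2/2\bigr)\dd X$.

With the full kernel, each closure is an ordinary differential equation with smooth right side in $C(\Omega)$ or $H^j(\Omega)$.
The truncated model is semilinear parabolic, since its right side is $-b^2U_{XXXX}$ plus a smooth map from $H^5$ to $H^3$.
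All three models therefore define smooth local semiflows near positive states in $H^5(\Omega)$.
A \emph{band} is a positive, nonconstant, periodic solution depending only on $X-cT$.
We call it \emph{stable on $\Omega$} if every solution starting near it in $H^5(\Omega)$ converges exponentially to one of its translates.

\subsection{Nonnegativity and water limitation}\label{subsec:positivity}

\begin{result}
For every continuous $U(\cdot,0)\geq0$, equation~\eqref{eq:limited} has a unique global solution.
It is nonnegative, vanishes exactly where it vanished initially, and satisfies
\begin{equation}\label{eq:absorbing}
 \max U(\cdot,T)\leq\max\bigl\{M,\ e^{-dT}\max U(\cdot,0)\bigr\},
\end{equation}
with $M$ independent of the initial data.
There is a $\rho_c>0$ such that every such solution decays exponentially to zero when $0\leq\rho<\rho_c$.
\end{result}

To prove this, note that the local solution is $U(X,0)$ times the exponential of the time integral of $W(\mu-\A^\dagger G)-d$.
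This gives the statements about sign.
Next, write
\begin{equation}\label{eq:yield}
 \mu-\A^\dagger G=\mu+(U+W+N-1)G-\int_\R\K(S)G(X-S)\dd S,
\end{equation}
and let $y=\max U$.
The periodized kernel is bounded and $\int_\Omega UW\dd X\leq\rho Ly$, so the last term has modulus at most $C(1+y^2)$.
At a point where $U=y$, we have $G\leq-y^2/2+Cy$ and $U+W+N-1\geq y-C$.
Hence~\eqref{eq:yield} is negative at every such point once $y\geq M$, for some $M$ that is uniform over bounded ranges of $\rho$.
The upper right derivative of $y$ is then at most $-dy$, which gives~\eqref{eq:absorbing}.
By~\eqref{eq:water_bounds}, $U_T$ is also bounded, so the solution has a nonnegative limit at any finite time and can be continued.

Finally, let $\rho\leq1$.
After a finite time $U\leq M$, and then $W\leq C\rho$ and~\eqref{eq:yield} is bounded.
Thus $U_T\leq(C\rho-d)U$, and we may take $\rho_c=\min\{1,d/C\}$.

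\section{Nonlinear analysis}\label{sec:analysis}

\subsection{Splitting and drift at arbitrary amplitude}\label{subsec:drift}

Perturb any smooth positive profile $U$ by $u$, and let $w=\Wm'[U]u$ be the water response.
The variations of $G$ and $\A^\dagger$ are $\A u-Uw$ and $-(u+w)$.
Therefore
\begin{equation}\label{eq:split}
 \delta F=\underbrace{(G-\A^\dagger\A)u}_{\text{fixed water}}
 +\underbrace{\bigl(G+r'(W)\bigr)w+\A^\dagger(Uw)}_{\text{water feedback}}.
\end{equation}
The fixed-water operator is self-adjoint and bounded above by $\max G$ for every profile and kernel.

Subscripts $0$ will denote values at a uniform equilibrium, where $W_0=\rho/(1+\beta U_0)$, $q=1-U_0-W_0$, and $qG_0=r(W_0)$.
There, $\A$ multiplies $e^{ikX}$ by a number $P(k)$, equal to $q+iak-bk^2$ in the truncated model.
The growth rate is
\begin{align}
 \sigma(k)&=m_0\Bigl[G_0-|P|^2+\bigl(G_0+r'(W_0)+U_0\overline P\bigr)\Phi\Bigr],\label{eq:linear}\\
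 \Phi(k)&=-\frac{W_0(\beta+\Delta k^2-i\chi\nu k)}{1+\beta U_0+\D k^2+i\nu(1-\chi U_0)k},\label{eq:Phi}
\end{align}
and the phase velocity is $c_{\rm ph}=-\Ima\sigma/k$.
For the original closure, this is Topaz's dispersion relation.

To measure motion at finite amplitude, define the drift $c(T)$ of a nonuniform solution as the minimizer of $\int_\Omega(U_T+cU_X)^2m^{-1}\dd X$.
For a band, this is its speed.

\begin{result}
Every smooth positive solution of~\eqref{eq:unified} satisfies, whenever it is nonuniform,
\begin{equation}\label{eq:drift}
 \boxed{\displaystyle
 c\int_\Omega\frac{U_X^2}{m}\dd X=\int_\Omega U\bigl(G+r'(W)\bigr)W_X\dd X.}
\end{equation}
\end{result}

Indeed, the left side is $-\langle F,U_X\rangle$ by the definition of $c$.
Since $G_X=\A U_X-UW_X$, we have
$-\langle F,U_X\rangle=-\langle r(W),U_X\rangle+\langle G,G_X+UW_X\rangle$, and integration by parts gives the right side.
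The derivation does not use~\eqref{eq:water}.
If water is held uniform, no pattern drifts at any instant, whatever its amplitude and however asymmetric the kernel.

\subsection{Traveling bands at neutral wavenumbers}\label{subsec:edges}

\begin{result}
Suppose $\Rea\sigma$ changes sign at an isolated zero $k_*>0$, that $\Ima\sigma(k_*)\ne0$, and that $\Rea\sigma(nk_*)\ne0$ for $n=0,2,3,\dots$.
Then for every small $h>0$ there is a band $U=U_0+h\cos k(X-cT)+O(h^2)$, with $(k,c)\to(k_*,c_{\rm ph}(k_*))$ as $h\to0$.
\end{result}

This follows from the usual Lyapunov--Schmidt reduction.
Set $\theta=k(X-cT)$ and $U=U_0+h(\cos\theta+v)$, where $v$ has no Fourier modes $\pm1$.
After division by $h$, the equation $ckU_\theta+mF=0$ is smooth in $(h,v,c,k)$, and at $h=0$ it is linear with multipliers $\sigma(nk)+inkc$.
At $(k_*,c_{\rm ph}(k_*))$, these are nonzero for $n\ne\pm1$.
They grow like $n^4$ in the truncated model and like $|n|$ for the full kernel, so they define an isomorphism from $H^5$ or $H^2$, respectively, to $H^1$ on those modes.
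The implicit function theorem gives $v=O(h)$, leaving the single complex equation $\sigma(k)+ikc+O(h)=0$.
Its imaginary part determines $c$ as a continuous function of $(h,k)$.
Its real part then has a zero tending to $k_*$ by the intermediate value theorem.

\subsection{An illustrative calculation}\label{subsec:example}

The example in~\cite{Topaz2026} uses the truncated model with $\Gamma=0.05$, $\mu=0.005$, $\rho=0.5$, $\beta=\chi=2$, $\nu=1$, $\D=0.01$, and $a=\Delta=0$.
We show that it has both uphill and downhill bands for every $b>0$.

The product $qG_0$ is below $0.0048$ at $U_0=0.112$ and above $0.0053$ at $U_0=0.114$.
The sparse equilibrium lies between these values, so $W_0<0.409$, $0.477<q<0.481$, and $0<G_0<0.0105<U_0^2$.
Equation~\eqref{eq:Phi} gives $|\Phi|\leq2W_0/(1-2U_0)<1.1$, and hence
\[
 \Rea\sigma\leq0.0221+0.126|P|-P^2<0\qquad\text{when }|P|\geq\tfrac14.
\]
Thus $\Rea\sigma<0$ unless $0.227<bk^2<0.731$.
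This range contains neither $k=0$ nor two wavenumbers whose ratio is two or more.

The factor $G_0+U_0P$ passes from positive to negative at a single wavenumber $k>0$, where $\sigma=G_0(1-G_0/U_0^2)>0$.
The rational function $\Rea\sigma$ therefore changes sign on each side of that wavenumber.
Since $\Ima\Phi>0$ for $k>0$, the phase velocity is negative at the lower sign change and positive at the upper one.
Section~\ref{subsec:edges} applies at both.

\subsection{Weak feedback and the nonlinear dispersion relation}\label{subsec:saturation}

For the rest of Section~\ref{sec:analysis}, let $\varepsilon>0$ be small and take
\begin{equation}\label{eq:scaling}
 \mu=\varepsilon^2\tilde\mu,\qquad d=\varepsilon^2\tilde d,\qquad \I=\I_0+\varepsilon\I_1.
\end{equation}
Here, $\I_0$ is $b\partial_X^2$ or has an even kernel, and $\I_1$ is correspondingly a multiple of $\partial_X$ or has an odd kernel.
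We make the water feedback weak in one of two ways:
\begin{enumerate}
\item[(i)] $(\beta,\chi,\Delta)=\varepsilon(\tilde\beta,\tilde\chi,\tilde\Delta)$, with $\rho>0$ fixed and $W^\circ=\rho$;
\item[(ii)] for the original closure, $\rho=\varepsilon\tilde\rho$, with the other water parameters arbitrary and $W^\circ=0$.
\end{enumerate}
In both cases $\Wm[U]=W^\circ+\varepsilon\Wm_1[U]+O(\varepsilon^2)$, and this expansion can be differentiated in $U$.
We assume $W^\circ<1-\sqrt{2\Gamma}$ and set $q^\circ=\sqrt{(1-W^\circ)^2-2\Gamma}$.
The simple zero $1-W^\circ-q^\circ$ of $g(\cdot,W^\circ)$ continues to a positive uniform equilibrium $U_0$, with $G_0=O(\varepsilon^2)$ and $\Phi=O(\varepsilon)$.

By~\eqref{eq:linear}, instability requires $P(k)=O(\varepsilon)$.
Let $P^\circ$ be the real function obtained from $P$ at $\varepsilon=0$, and suppose that for some $k_c>0$,
\begin{equation}\label{eq:critical}
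 P^\circ(k_c)=0,\qquad \inf_{n\geq2}|P^\circ(nk_c)|>0,\qquad
 \kappa=\frac1{q^\circ}+\frac1{2P^\circ(2k_c)}>0.
\end{equation}
In the truncated model, this holds with $k_c^2=q^\circ/b$ and $\kappa=5/(6q^\circ)$.
It also holds for a centered Gaussian kernel of any width with $x=q^\circ/N\in(0,1/2]$, because $P^\circ$ is then decreasing for $k>0$ and $P^\circ(2k_c)=-q^\circ(1-x)(3-3x+x^2)\leq-7q^\circ/8$.
In these two cases, every unstable positive wavenumber is $k_c+O(\varepsilon)$.

Fix $k_1$, let $k=k_c+\varepsilon k_1$ and $L=2\pi/k$, and write
\[
 P=P(k)=p_1+ip_2,\qquad U_0\Phi=U_0\Phi(k)=\phi_1+i\phi_2.
\]
All four real quantities are $O(\varepsilon)$.
Let $A(T)$ be the coefficient of $e^{ikX}$ in $U$, and put $s=\kappa|A|^2$.

\begin{result}
Near $U_0$ there is an exponentially attracting two-dimensional invariant manifold, on which $A_T=\Sigma A$ with
\begin{equation}\label{eq:nonlinear_dispersion}
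 \boxed{\displaystyle
 \frac{\Sigma}{m_0}=\underbrace{G_0-|P|^2+4s\Rea P-3s^2}_{\text{\rm fixed water}}
 +\underbrace{U_0\bigl[(\overline P-2s)\Phi-s\overline\Phi\,\bigr]}_{\text{\rm water feedback}}
 +O\bigl((\varepsilon+s)^3\bigr).}
\end{equation}
Suppose the mode is unstable, in the sense that $\varepsilon^{-2}\Rea\sigma(k)$ has a positive limit.
For small $\varepsilon$, there is then a band of wavelength $2\pi/k$, stable on $\Omega$, with
\begin{align}
 s&=\tfrac16\Bigl[4p_1-3\phi_1+\sqrt{(2p_1-3\phi_1)^2+12(G_0-p_2^2+p_2\phi_2)}\Bigr]+O(\varepsilon^2),\label{eq:amplitude}\\
 c&=\frac{m_0}{k}\bigl[p_2\phi_1-(p_1-s)\phi_2\bigr]+O(\varepsilon^3).\label{eq:small_speed}
\end{align}
Every solution starting in an $\varepsilon$-independent neighborhood of $U_0$ converges to a translate of this band, except those on the codimension-two stable manifold of $U_0$.
\end{result}

Appendix~\ref{app:reduction} constructs the manifold and derives~\eqref{eq:nonlinear_dispersion}, whose error is a Taylor remainder and can be differentiated twice.
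To leading order,
\begin{equation}\label{eq:parts}
 \frac{\Rea\Sigma}{m_0}=G_0-p_2^2+p_2\phi_2-(p_1-3s)(p_1-\phi_1-s),\qquad
 \frac{\Ima\Sigma}{m_0}=(p_1-s)\phi_2-p_2\phi_1.
\end{equation}
The exact function $\Rea\Sigma$ is strictly concave in $s$ on a fixed interval.
It is positive at $s=0$ and negative when $s$ is a large multiple of $\varepsilon$.
It therefore has exactly one positive zero in that interval, which is simple and is given by~\eqref{eq:amplitude}.
Since $s_T=2s\Rea\Sigma$, this zero attracts all positive $s$ in the interval.
At the zero, $A$ rotates with frequency $\Ima\Sigma=-kc$, which gives~\eqref{eq:small_speed}.
The band is positive because its amplitude is $O(\sqrt\varepsilon)$.
Solutions off the manifold converge exponentially to solutions on it, which completes the proof.

The linear phase velocity is~\eqref{eq:small_speed} with $s=0$, so saturation changes the speed at leading order.
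Suppose $\I_1=0$ and that $G_0/\varepsilon^2$ and $\phi_2/\varepsilon$ have positive limits.
The linear mode moves uphill when $p_1>0$.
For the band, to leading order,
\[
 6(p_1-s)=2p_1+3\phi_1-\sqrt{(2p_1-3\phi_1)^2+12G_0},
\]
so at that order it moves uphill if and only if
\begin{equation}\label{eq:reversal}
 \phi_1>0\qquad\text{and}\qquad 2p_1\phi_1>G_0.
\end{equation}
In the truncated and Gaussian cases, the fastest-growing mode has $p_1=\phi_1/2$.
When $0<\phi_1<\sqrt{G_0}$ at leading order, this mode begins by traveling uphill and ends as a band traveling downhill.

\subsection{Bands of finite amplitude}\label{subsec:finite}

At $\varepsilon=0$, any profile with zero mismatch is steady.
We call a smooth, positive, nonconstant function $\Ub$ on $\Omega$ a \emph{balanced profile} if
\begin{equation}\label{eq:balanced}
 g(\Ub,W^\circ)+\I_0\Ub=0.
\end{equation}
Let $\Ab=1-W^\circ-\Ub+\I_0$ and $m_{\rm b}=m(\Ub,W^\circ)$.
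Differentiating~\eqref{eq:balanced} gives $\Ab\Ub'=0$.
The profile is \emph{nondegenerate} if $\Ub'$ spans the null space of $\Ab$ and, for the full kernel, $1-W^\circ-\Ub-N$ never vanishes.
Section~\ref{subsec:profiles} constructs such profiles.
With $W_1=\Wm_1[\Ub]$, define
\begin{equation}\label{eq:integrals}
 Q_1=\frac{\langle\Ub',\,\I_1\Ub-\Ub W_1\rangle}{\|\Ub'\|^2},\qquad
 Q_2=\frac{\langle\Ub\Ub',\,W_1'\rangle}{\|\Ub'\|^2}.
\end{equation}

\begin{result}
For each nondegenerate balanced profile and all sufficiently small $\varepsilon$, there is a band $U=\Ub+O(\varepsilon)$ that is stable on $\Omega$.
Its speed is
\begin{equation}\label{eq:speed}
 \boxed{\displaystyle
 c=\varepsilon^2\,\frac{\|\Ub'\|^2}{\langle\Ub',\Ub'/m_{\rm b}\rangle}\,Q_1Q_2+O(\varepsilon^3).}
\end{equation}
\end{result}

To prove existence, consider the circle of translates of $\Ub$ at $\varepsilon=0$.
The linearization at $\Ub$ is $-m_{\rm b}\Ab^2$.
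It is self-adjoint and nonpositive for the weight $1/m_{\rm b}$, and $\Ub'$ spans its null space.
In the truncated model it has compact resolvent.
For the full kernel, it is a compact perturbation of multiplication by the negative function $-m_{\rm b}(1-W^\circ-\Ub-N)^2$.
In either case, zero is a simple eigenvalue and the remaining spectrum is negative and bounded away from zero.
The circle is therefore normally hyperbolic and attracting.

Bates, Lu, and Zeng~\cite{BLZ1998,BLZ2000} prove that a compact, connected, $C^2$, normally hyperbolic invariant manifold of a $C^1$ semiflow in a Banach space persists, as a nearby diffeomorphic invariant manifold, under $C^1$-small perturbations.
In the attracting case, each solution in a fixed neighborhood converges exponentially to a solution on the perturbed manifold.
We thus obtain an attracting circle for small $\varepsilon$.
Any translate of it is a compact invariant set in that neighborhood, so it lies in the circle.
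The circle therefore contains the closed translation orbit of each of its points and must equal that orbit.
The flow on it commutes with translations, so it is translation at a constant speed $c$.
This is the stable band.

To find the speed, shift the band so that $v=U-\Ub$ is orthogonal to $\Ub'$.
Since $W_X=O(\varepsilon)$, equation~\eqref{eq:drift} gives $c=O(\varepsilon)$.
The band equation $F=-cU_X/m$ then gives $\Ab^2v=O(\varepsilon+|v|^2)$ in $H^1$, where $|v|$ is the $H^5$ norm in the truncated model and the $H^1$ norm otherwise.
Because $v\to0$, nondegeneracy implies $|v|=O(\varepsilon)$.
It follows that
\begin{equation}\label{eq:G_expansion}
 G=\Ab v+\varepsilon(\I_1\Ub-\Ub W_1)+O(\varepsilon^2)=O(\varepsilon),
\end{equation}
and~\eqref{eq:drift} improves the estimate to $c=O(\varepsilon^2)$.
The band equation now gives $\Ab G=O(\varepsilon^2)$ in $L^2$, so $G$ is within $O(\varepsilon^2)$ of a multiple of $\Ub'$.
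Pairing~\eqref{eq:G_expansion} with $\Ub'$ identifies the multiple,
\begin{equation}\label{eq:residual}
 G=\varepsilon Q_1\Ub'+O(\varepsilon^2)\quad\text{in }L^2.
\end{equation}
Substituting this in~\eqref{eq:drift}, with $r'=O(\varepsilon^2)$, proves~\eqref{eq:speed}.

\subsection{Explicit profiles and comparison with the full kernel}\label{subsec:profiles}

In the truncated model, setting $V=1-W^\circ-\Ub$ turns~\eqref{eq:balanced} into $2bV''=(q^\circ)^2-V^2$, the equation for the classical cnoidal waves~\cite{KdV1895}.
Let $\operatorname{sn}$ and $\mathsf K$ be the Jacobi function and complete elliptic integral with squared modulus $\tau\in(0,1)$.
The identity $(\operatorname{sn}^2)''=2-4(1+\tau)\operatorname{sn}^2+6\tau\operatorname{sn}^4$ verifies the solutions
\begin{align}
 \Ub&=1-W^\circ-\frac{q^\circ}{\sqrt{1-\tau+\tau^2}}
 \Bigl[1+\tau-3\tau\operatorname{sn}^2(2\mathsf KX/L_\tau)\Bigr],\label{eq:cnoidal}\\
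 L_\tau&=4\mathsf K\,(1-\tau+\tau^2)^{1/4}\sqrt{b/q^\circ}.\label{eq:period}
\end{align}

The wavelength $L_\tau$ has positive derivative $\dot L_\tau$ with respect to $\tau$.
Indeed, the power series $\mathsf K=\sum K_n\tau^n$ has $(n+1)K_{n+1}/K_n=(2n+1)^2/(4n+4)\geq1/4$, so
\[
 \frac{\dot L_\tau}{L_\tau}\geq\frac14-\frac{1-2\tau}{4(1-\tau+\tau^2)}>0.
\]
Thus $L_\tau$ takes each value above $2\pi\sqrt{b/q^\circ}$ exactly once.
The minimum of $\Ub$ is at $X=0$, has negative derivative in $\tau$, and is positive precisely when
\begin{equation}\label{eq:positive}
 \frac{3\tau}{1-\tau+\tau^2}\,(q^\circ)^2<2\Gamma.
\end{equation}
This always holds on an interval of small $\tau$, and it holds for all $\tau$ if $(1-W^\circ)^2\leq8\Gamma/3$.

The function $y=\partial_\tau\Ub$ is a second solution of $\Ab y=0$.
Differentiating the periodicity condition gives
\begin{equation}\label{eq:second_solution}
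 y(X+L_\tau)-y(X)=-\dot L_\tau\,\Ub'(X).
\end{equation}
Hence $y$ is unbounded, and the only bounded solutions are multiples of $\Ub'$.
Every profile satisfying~\eqref{eq:positive} is therefore nondegenerate on an interval containing any whole number of periods.
It gives a band that is stable there, once $\varepsilon$ is below a threshold depending on $\tau$ and that number.
The uniform state damps the mode of wavelength $L_\tau$ for small $\varepsilon$, so linear theory does not predict these wavelengths.

The truncation also approximates bands of the full model.
Let $\K_1\geq0$ be even with $\int S^2\K_1\dd S=2$, and let $\I_0^\ell$ have kernel $b\ell^{-3}\K_1(S/\ell)$.

\begin{result}
For each profile~\eqref{eq:cnoidal} satisfying~\eqref{eq:positive} and each sufficiently small $\ell$, the operator $\I_0^\ell$ has a nondegenerate balanced profile.
As $\ell\to0$, it converges to~\eqref{eq:cnoidal} in $H^5(\Omega)$, and for $\I_1=0$ the coefficient of $\varepsilon^2$ in~\eqref{eq:speed} converges as well.
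\end{result}

To see this, note that $-\I_0^\ell$ has multiplier $b\ell^{-2}\int\K_1(S)(1-\cos\ell kS)\dd S$.
This tends to $bk^2$ for each $k$ and is at least $C^{-1}\min\{k^2,\ell^{-2}\}$.
Hence $(1-\I_0^\ell)^{-1}\to(1-b\partial_X^2)^{-1}$ in operator norm on $H^5$.
Write~\eqref{eq:balanced} as
\[
 U-(1-\I_0^\ell)^{-1}\bigl[U+g(U,W^\circ)\bigr]=0.
\]
At $\ell=0$, its derivative at~\eqref{eq:cnoidal} is the identity minus a compact operator, with null space spanned by the odd function $\Ub'$.
The implicit function theorem on even functions gives a solution converging to $\Ub$.
It is smooth because $g(U,W^\circ)-NU$ equals a smooth convolution and $N\to\infty$.
The same limit makes $1-W^\circ-U-N$ negative.
The null space of a Fredholm operator cannot gain dimension under small perturbations, so the profile is nondegenerate.
Convergence of the speed coefficient follows from~\eqref{eq:integrals}.
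In particular, the water-limited closure has stable bands of order-one amplitude.

\subsection{Long-wave stability and the direction of migration}\label{subsec:sideband}

On an unbounded slope, perturbations can also change the spacing between bands.
Consider the truncated model and a band obtained from~\eqref{eq:cnoidal} with $L=L_\tau$.
We linearize in the moving frame and use Bloch perturbations, which satisfy $u(X+L)=e^{i\xi L}u(X)$ with $|\xi|\leq\pi/L$.
The band is \emph{spectrally stable} if all eigenvalues have negative real part, apart from the simple translation eigenvalue at $\xi=0$.
Let $\zeta(\xi)$ be the Bloch eigenvalue of $\Ab$ that vanishes at $\xi=0$.

\begin{result}
We have $\zeta(\xi)=\zeta_2\xi^2+O(\xi^4)$ with $\zeta_2>0$.
For small $\varepsilon$, the spectrum of the band lies to the left of the imaginary axis and away from it, except for one eigenvalue at small $\xi$, which satisfies
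\begin{equation}\label{eq:sideband}
 \boxed{\displaystyle
 \Rea\lambda(\xi)=-\zeta(\xi)\Bigl[\zeta(\xi)+\varepsilon Q_2+O(\varepsilon\xi^2+\varepsilon^2)\Bigr].}
\end{equation}
Thus, for small $\varepsilon$, the band is spectrally stable if $Q_2>0$ and unstable if $Q_2<0$.
\end{result}

We first compute $\zeta_2$.
The function $\zeta$ is even, and we expand its eigenfunction as $e^{i\xi X}(\Ub'+i\xi v_1+\cdots)$.
At first order, $\Ab v_1=-2b\Ub''$.
By~\eqref{eq:second_solution}, a periodic solution is $v_1=z-X\Ub'$ with $z=-(L/\dot L_\tau)y$.
Solvability at second order gives
\[
 \zeta_2\|\Ub'\|^2=-b\int_\Omega\bigl(2\Ub'v_1'+(\Ub')^2\bigr)\dd X
 =-b\int_\Omega\bigl(\Ub'z'-\Ub''z\bigr)\dd X
 =-\frac{bL^2}{\dot L_\tau}\,\Ub''(0)\,y(0),
\]
because the Wronskian is constant.
This is positive, since $\Ub''(0)>0$ and $y(0)<0$.

Next, put $\mathcal E=\A-\Ab=O(\varepsilon)$.
The water response $\Wm'$ is defined for every $\xi$ by Appendix~\ref{app:water} and is $O(\varepsilon)$.
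Equations~\eqref{eq:split} and~\eqref{eq:residual}, with $c=O(\varepsilon^2)$, show that the linearized operator is
\begin{equation}\label{eq:bloch}
 -\Ab^2+\varepsilon Q_1\Ub'-\mathcal E^\dagger\Ab-\Ab\mathcal E+\Ab\Ub\Wm'+O(\varepsilon^2)
\end{equation}
from $H^4$ to $L^2$.
After conjugation by $e^{i\xi X}$, each term is analytic in $\xi$, with the same bounds on a fixed complex disk about zero.
By~\eqref{eq:second_solution}, the self-adjoint operator $\Ab$ is invertible for real $\xi\ne0$.
Relatively bounded perturbation theory~\cite{Kato} therefore leaves only one simple eigenvalue $\lambda(\xi)$ near the imaginary axis, and only for small $\xi$.

Let $e_\xi$ be the normalized eigenfunction for $\zeta(\xi)$.
Since $\Ub$ is even, $\overline{e_\xi(-X)}$ is a multiple of $e_\xi$.
Thus $|e_\xi|^2$ is even and $\langle e_\xi,\Ub'e_\xi\rangle=0$.
First-order perturbation of~\eqref{eq:bloch} now gives
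\[
 \lambda=-\zeta^2+\zeta\,\Theta(\xi)+O(\varepsilon^2),\qquad
 \Theta(\xi)=\bigl\langle e_\xi,(\Ub\Wm'-\mathcal E-\mathcal E^\dagger)e_\xi\bigr\rangle=O(\varepsilon).
\]
By Cauchy's estimates, both bounds also hold for derivatives in $\xi$.
Replacing $\xi$ by $-\xi$ conjugates each term, and $\lambda(0)=\zeta(0)=0$.
The real part of the remainder is consequently $O(\varepsilon^2\xi^2)$, and $\Rea\Theta=\Theta(0)+O(\varepsilon\xi^2)$.

It remains to find $\Theta(0)$.
Translation invariance gives $\Wm'U_X=W_X$, so $\langle e_0,\Ub\Wm'e_0\rangle=\varepsilon Q_2+O(\varepsilon^2)$.
Pair the identity $G_X=\A U_X-UW_X$ with $\Ub'$.
The left side contributes $-\langle\Ub'',G\rangle=O(\varepsilon^2)$ by~\eqref{eq:residual}, and therefore $\langle e_0,\mathcal Ee_0\rangle=\varepsilon Q_2+O(\varepsilon^2)$.
Hence $\Theta(0)=-\varepsilon Q_2+O(\varepsilon^2)$, which proves~\eqref{eq:sideband}.

The factor $Q_2$ also appears in the speed $c=\varepsilon^2Q_1Q_2+O(\varepsilon^3)$.
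In the following case, we can determine the sign of the other factor at every amplitude.

\begin{result}
In case~{\rm(i)}, let $a=\Delta=0$, $\nu>0$, and $\tilde\beta>0$.
Then $Q_1<0$.
Thus, when $Q_2\ne0$ and $\varepsilon$ is small, the band is spectrally stable if and only if it moves uphill.
Moreover, $Q_2<0$ if $\tilde\chi=0$, whereas $Q_2>0$ if $\tilde\chi>0$ and $\nu$ is sufficiently large.
\end{result}

Here, $\Wm_1$ is linear, with multiplier
\[
 \tilde\Phi(k)=\frac{\rho(-\tilde\beta+i\tilde\chi\nu k)}{B+i\nu k},\qquad B=1+\D k^2.
\]
Let $\widehat U_n$ be the Fourier coefficient of $\Ub$ at $k^{(n)}=2\pi n/L$.
Equation~\eqref{eq:balanced} gives $\Ub\Ub'=(1-\rho+b\partial_X^2)\Ub'$.
With $\omega_n=L\,(k^{(n)})^2\bigl[1-\rho-b(k^{(n)})^2\bigr]|\widehat U_n|^2/\|\Ub'\|^2$, Parseval's identity yields
\[
 Q_1=-\sum_{n\ne0}\omega_n\frac{\Ima\tilde\Phi(k^{(n)})}{k^{(n)}},\qquad
 Q_2=\sum_{n\ne0}\omega_n\Rea\tilde\Phi(k^{(n)}),\qquad
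 \sum_{n\ne0}\omega_n=\frac{\langle\Ub\Ub',\Ub'\rangle}{\|\Ub'\|^2}>0.
\]
The weights are nonnegative for $|k^{(n)}|\leq\hat k=\sqrt{(1-\rho)/b}$ and nonpositive beyond.
For any positive function $f$ that decreases with $|k|$, it follows that $\sum\omega_nf(k^{(n)})\geq f(\hat k)\sum\omega_n>0$.
Both $f_1=1/(B^2+\nu^2k^2)$ and $f_2=1/(B+\nu^2k^2/B)$ are such functions.
Since $\Ima\tilde\Phi/k=\rho\nu(\tilde\beta f_1+\tilde\chi f_2)$, we obtain $Q_1<0$.
If $\tilde\chi=0$, then $\Rea\tilde\Phi=-\rho\tilde\beta f_2$ and $Q_2<0$.
As $\nu\to\infty$, the multiplier stays bounded and tends to $\rho\tilde\chi$ at each $k\ne0$, so $Q_2\to\rho\tilde\chi\sum\omega_n$.

\section{Discussion}\label{sec:discussion}

\subsection{Relationship to existing work}

The mismatch, water balance, original closure, and its linear dispersion relation are due to Topaz~\cite{Topaz2026}.
He also observes that the fixed-water term is real because second variations are self-adjoint, which is the idea behind~\eqref{eq:split}.
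Our bands and their speeds and stability are the new part of the theory.
They show that his attribution of motion to water persists at finite amplitude, although the linear phase velocity can have the wrong sign as a prediction of migration.

Projecting onto the translation mode is a standard way to calculate drift, used for example in nonvariational Swift--Hohenberg equations~\cite{Raja2023}.
An exact drift identity has recently been obtained for a nonlocal competition model~\cite{Minimal2026}.
Kernel asymmetry alone moves the bands there, whereas~\eqref{eq:drift} excludes that mechanism here.
In Klausmeier's model, uptake and downhill flow suffice for uphill migration~\cite{Klausmeier1999}.
The finite-amplitude bands in the last result of Section~\ref{subsec:sideband} also need vegetation to slow the flow.

Near onset, vegetation patterns are usually described by a cubic Ginzburg--Landau equation~\cite{Stelt2013}.
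In our limit, the squared mismatch makes the cubic coefficient small, and the quintic term enters at the same order.
Building patterns from zeros of a squared residual is familiar from the functionalized Cahn--Hilliard equation~\cite{Cakir2020}.
Davoli and colleagues~\cite{Davoli2025} prove a nonlocal-to-local limit for a Swift--Hohenberg gradient flow without a water field.
A mobility proportional to population density goes back to Shahshahani~\cite{Shahshahani1979}, and Tadej and colleagues~\cite{Tadej2026} prove nonnegativity and extinction results for a nonlocal Klausmeier model.

\subsection{Scope of the results}

The stability results require small $\varepsilon$, and we have not estimated how small.
Topaz's example has feedback of order one.
For it, we prove the existence of bands but not their stability.
The small-amplitude bands of Section~\ref{subsec:saturation} are shown to be stable only against perturbations of their own period.
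The result on an unbounded slope is spectral and concerns the finite-amplitude bands of the truncated model.
All results are in one spatial dimension.

The water-limited closure is an uncalibrated modeling assumption.
It contains no seed dispersal, so exactly bare ground is never colonized.
Its per-capita growth rate on uniform bare ground is $\rho[\mu+\Gamma(1-\rho)]-d$, which becomes negative again at high rainfall because of the polynomial mismatch.
Its bands alternate between denser and sparser vegetation and contain no completely bare ground.

\section{Conclusion}\label{sec:conclusion}

The energy-mismatch model sustains positive traveling bands, and water gradients account for their drift at every amplitude.
For small reward and weak feedback, the bands are stable on periodic intervals and their amplitudes and speeds can be calculated.
For the finite-amplitude bands of the truncated model, a single integral decides long-wave stability, and with symmetric interaction and weak uptake and retardation it selects uphill migration.
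The full-kernel bands also occur under a closure that keeps biomass nonnegative and removes it at low rainfall.

\appendix
\section{Solution of the water balance}\label{app:water}

We use the substitution $W=\psi Z$, with $\psi=\exp(-\Delta U/\D)$, that Topaz~\cite{Topaz2026} applies on flat ground.
With $v=\nu(1-\chi U)$, equation~\eqref{eq:water} becomes
\begin{equation}\label{eq:Z}
 J_X+(1+\beta U)\psi Z=\rho,\qquad J=\psi(vZ-\D Z_X),
\end{equation}
which is meaningful for continuous $U\geq0$.
The operator on the left is a compact perturbation of a coercive operator from $H^1$ to $H^{-1}$, so it is Fredholm of index zero.
Its adjoint equation is
\[
 -\D(\psi y_X)_X-v\psi y_X+(1+\beta U)\psi y=f.
\]
For continuous $f\geq0$, the function $\psi y_X$ is $C^1$.
At a negative minimum of $y$ we would have $y_X=0$ and $(\psi y_X)_X<0$, which is impossible.
Thus $y\geq0$.
Taking $f=0$ shows that both operators are invertible, and $\int Zf\dd X=\rho\int y\dd X$ shows that $Z\geq0$.
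The operators are also invertible on Bloch functions, since a nonzero Bloch solution with $f=0$ can be multiplied by a constant so that its real part attains a negative minimum.
The linearization of~\eqref{eq:Z} involves the same operator, so $\Wm'$ is defined on those functions.

If $\rho>0$ and $Z$ vanished at a point, then $J=0$ and $J_X=\rho$ there.
The flux would be positive immediately to the right, so $Z\exp(-\int v/\D\dd X)$ would become negative.
Hence $Z>0$.

Integrating~\eqref{eq:Z} gives $\int(1+\beta U)W\dd X=\rho L$, and therefore $\int|J_X|\dd X\leq2\rho L$.
Since $\int J/\psi\dd X=\int vZ\dd X$, we have $|J|\leq C\rho$ at one point and hence everywhere.
The formula for $J$ then bounds $\int|Z_X|\dd X$ by $C\rho$, which proves~\eqref{eq:water_bounds}.
Finally, the coefficients depend smoothly on $U$ and the parameters, and inversion of operators is smooth.
For $U\in H^j$, elliptic regularity lets us invert from $H^{j-1}$ to $H^{j+1}$.
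This gives the stated smoothness of $\Wm$.

\section{Derivation of the nonlinear dispersion relation}\label{app:reduction}

Set $\theta=kX$, $u=U-U_0$, and $w=W-W_0$.
The equation for $u$ depends smoothly on $\varepsilon$.
For the full kernel this holds because $\K$ is Schwartz, and in the truncated model a rescaling of time removes $k$ from the highest derivative.
At $\varepsilon=0$, the linearization multiplies $e^{in\theta}$ by $-m_0P^\circ(nk_c)^2$.
By~\eqref{eq:critical}, this vanishes for $n=\pm1$ and is uniformly negative otherwise.
Superscripts $c$ and $\perp$ will denote projection onto the modes $\pm1$ and onto the others, and hats will denote Fourier coefficients.

Under this spectral condition, the center manifold theorem~\cite[Chapter~6]{Henry1981}, \cite[Chapter~2]{Haragus2011} gives a locally invariant graph $u^\perp(A,\varepsilon)$ over $u^c=Ae^{i\theta}+\overline Ae^{-i\theta}$.
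The graph has any prescribed finite smoothness and respects translations.
Each nearby solution is tracked exponentially by a solution on the graph for as long as that solution stays small.
Translation symmetry gives $A_T=\Sigma(|A|^2,\varepsilon)A$, where we may take $\Sigma$ to be $C^3$.
It also excludes terms linear in $A$ from $u^\perp$.
Since $u=0$ is an equilibrium, $u^\perp=O(|A|^2)$ and $u^\perp_T=O(|A||A_T|)$.

Let $\delta=\sqrt\varepsilon$ and $|A|=O(\delta)$, and measure all remainders in $H^1$.
Then $P(k)=O(\delta^2)$, $G_0=O(\delta^4)$, and $w=\Phi u^c+O(\delta^4)=O(\delta^3)$.
With $P$ acting as a Fourier multiplier and $\gamma=G-G_0$, we have exactly
\begin{align}
 \gamma&=Pu-\tfrac12u^2-U_0w-uw,\label{eq:gamma}\\
 F&=-P^\dagger\gamma+(u+w)(G_0+\gamma)+r(W)-r(W_0).\label{eq:F_exact}
\end{align}
The last difference is $O(\delta^7)$.
Since $F=u_T/m$ and $m=m_0+O(\delta)$, we also have $\widehat F_1=A_T/m_0+O(\delta|A_T|)$ and $F^\perp=O(\delta|A_T|)$.
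The first mode of~\eqref{eq:gamma} is
\begin{equation}\label{eq:gamma1}
 \widehat\gamma_1=(P-U_0\Phi)A-\widehat u_0A-\widehat u_2\overline A+O(\delta^4)=O(\delta^3).
\end{equation}
The multiplier $P$ is uniformly invertible away from the modes $\pm1$, and $u^c\gamma^c$ contains neither of those modes.
The two projections of~\eqref{eq:F_exact} therefore give
\[
 \|\gamma^\perp\|_{H^1}\leq C\bigl(\delta^4+\delta|A_T|\bigr),\qquad
 |A_T|\leq C\bigl(\delta^5+\delta\|\gamma^\perp\|_{H^1}\bigr).
\]
Hence $\gamma^\perp=O(\delta^4)$ and $A_T=O(\delta^5)$.

Equations~\eqref{eq:gamma} and~\eqref{eq:F_exact} now yield $Pu^\perp=\tfrac12(u^c)^2+O(\delta^3)$ and $P^\dagger\gamma^\perp=u^c\gamma^c+O(\delta^5)$.
With $P_2=P^\circ(2k_c)$, and up to these respective errors,
\[
 \widehat u_0=\frac{|A|^2}{q^\circ},\qquad
 \widehat u_2=\frac{A^2}{2P_2},\qquad
 \widehat\gamma_0=\frac{A\overline{\widehat\gamma_1}+\overline A\widehat\gamma_1}{q^\circ},\qquad
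 \widehat\gamma_2=\frac{A\widehat\gamma_1}{P_2}.
\]
Thus~\eqref{eq:gamma1} becomes $\widehat\gamma_1=YA+O(\delta^4)$, where $Y=P-U_0\Phi-s$.
The first mode of~\eqref{eq:F_exact} is then
\begin{align*}
 A_T/m_0&=G_0A-\overline P\widehat\gamma_1+\widehat u_0\widehat\gamma_1+\widehat u_2\overline{\widehat\gamma_1}
 +A\widehat\gamma_0+\overline A\widehat\gamma_2+O(\delta^6)\\
 &=\bigl[G_0-\overline PY+s(2Y+\overline Y)\bigr]A+O(\delta^6).
\end{align*}
Expanding the bracket gives the two terms in~\eqref{eq:nonlinear_dispersion}.
The bracket and $\Sigma/m_0$ are $C^3$ functions of $(s,\varepsilon)$, and they differ by $O(\varepsilon^{5/2})$ along every ray on which $s/\varepsilon$ is a positive constant.
Their Taylor polynomials of degree two therefore agree, which gives the stated remainder.

\begingroup
\small
\raggedright
\endgroup
\end{document}
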